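\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{quest}[prop]{Question}

\title{A Short Proof of Two-Point Concentration of the Independence Number of the Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bohman and Hofstad proved that the independence number of $G_{n,p}$ is concentrated on two values when $n^{-2/3+\epsilon}<p\le 1$. We give a short, self-contained proof, valid for $n^{-2/3}(\log n)^5\le p\le 1$. It counts the independent sets that cannot be improved by bringing in a single vertex, and it uses Harris's inequality in place of a variance calculation.
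\end{abstract}

\section{Introduction}

The independence number $\alpha(G)$ of a graph $G$ is the size of a largest set of pairwise non-adjacent vertices. Let $G_{n,p}$ be the random graph on $[n]=\{1,\dots,n\}$ whose edges are present independently with probability $p=p(n)$. We say that $\alpha(G_{n,p})$ is \emph{concentrated on two values} if there is an integer $k=k(n)$ such that $\alpha(G_{n,p})\in\{k,k+1\}$ with high probability (whp), that is, with probability tending to $1$.

For constant $p$ this behavior was discovered by Bollob\'as and Erd\H{o}s \cite{be} and by Matula \cite{matula}. For $1/n\ll p\ll 1$, Frieze \cite{frieze} located $\alpha(G_{n,p})$ to within $o(1/p)$. Our subject is the following much more recent theorem.

\begin{thm}[Bohman and Hofstad \cite{bh}]\label{thm:main}
For every fixed $\epsilon>0$ and every $p=p(n)$ with $n^{-2/3+\epsilon}<p\le 1$, the independence number of $G_{n,p}$ is concentrated on two values.
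\end{thm}

An argument of Sah and Sawhney, presented in \cite{bh}, shows that the exponent $2/3$ cannot be increased. Bohman and Hofstad \cite{bh2} later obtained the exact range $p\gg(\log n/n)^{2/3}$ through a study of $G_{n,m}$, and Vakhrushev \cite{v} carried the method of \cite{bh} over to hypergraphs. For smaller $p$, Chen and Guo \cite{cg} have bounded the point probabilities of $\alpha(G_{n,p})$.

The difficulty in Theorem~\ref{thm:main} is that, below about $p=n^{-1/2}$, maximum independent sets come in large clusters, whose members differ by exchanges of single vertices. The proof in \cite{bh} encodes a cluster as an \emph{augmented independent set}, which is a set inducing a matching such that each outside vertex has at least two neighbors in it. It then optimizes over the size of the set and the size of the matching, and estimates the variance of the resulting count in three ranges of overlap. The proof in \cite{bh2} applies the second moment method to more elaborate structures, similar to those of Ding, Sly and Sun \cite{dss}.

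We work with ordinary independent sets and break ties between them by slightly perturbing the vertex weights. Call an independent set \emph{locally optimal} if it cannot be made heavier by inserting one vertex and deleting its neighbors, and let $\lambda_j$ be the expected number of locally optimal $j$-sets. The heaviest independent set is locally optimal, so $\PP(\alpha=j)\le\lambda_j$. For the relevant $k$ we prove the complementary bound
\begin{equation}\label{eq:goal}
\PP(\alpha<k)\le 1/\lambda_k+o(1).
\end{equation}
Since $\lambda_j$ drops by a power of $n$ at each step, the theorem follows.

To prove \eqref{eq:goal}, we show that a locally optimal $k$-set $S$ is the heaviest independent set with probability at least $\PP(\alpha<k)-o(1)$. A union bound over trees excludes heavier sets close to $S$. Sets far from $S$ need not be excluded. It is enough that conditioning on $S$ makes their appearance hardly more likely than it was before, and this comes from Harris's inequality. We never need the probability that two given sets are both locally optimal, nor an asymptotic formula for $k$ or $\lambda_k$.

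Several ingredients have earlier sources. Counting only locally optimal solutions is the single-flip method from random satisfiability, due to Dubois and Boufkhad \cite{db} and to Kirousis, Kranakis, Krizanc and Stamatiou \cite{kkks}. Ordering a family of events and then applying Harris's inequality is familiar from the Boppana--Spencer proof of Janson's inequality \cite{bs}. From \cite{bh} we take the insight that single exchanges account for the clustering in this range, and the separate treatment of nearly equal sets.

Section~\ref{sec:prelim} deals with $p$ very close to $1$ and fixes the parameters. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:location}, which is not needed for that proof, recovers the position of the two values, and Section~\ref{sec:concl} contains some remarks.

\section{Preliminary Calculations}\label{sec:prelim}

Write $G=G_{n,p}$ and $\alpha=\alpha(G)$, and put
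\[ q=1-p,\qquad d=np,\qquad L=\log n. \]
We take $n$ to be large. All estimates are uniform in $p$, so $p(n)$ may move between the ranges considered below.

Suppose first that $q\le n^{-3/4}$. Then $\PP(\alpha\ge4)\le n^4q^6=o(1)$. If $q\le n^{-3/2}$, then also $\PP(\alpha\ge 3)\le n^3q^3=o(1)$, so $\alpha\in\{1,2\}$ whp. If $q>n^{-3/2}$, then $\PP(\alpha=1)=(1-q)^{\binom n2}=o(1)$, so $\alpha\in\{2,3\}$ whp. From now on we assume
\begin{equation}\label{eq:range}
p\ge n^{-2/3}L^5\qquad\text{and}\qquad q>n^{-3/4}.
\end{equation}

Let $k_0$ be the positive integer defined by
\begin{equation}\label{eq:k0}
q^{k_0}\le L^3/d^2<q^{k_0-1}.
\end{equation}
Since $dq=npq\ge n^{1/4}/2>L^{3/2}$, we have $k_0\ge3$. Moreover $k_0p\ge 1-q^{k_0}\ge 1/2$ and $e^{-p(k_0-1)}\ge q^{k_0-1}>n^{-2}$, so
\begin{equation}\label{eq:k0p}
1/2\le k_0p\le 3L.
\end{equation}
Set $\beta=\PP(\mathrm{Bin}(k_0,p)\le 1)$. As $k_0-1\ge 2k_0/3$,
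\begin{equation}\label{eq:beta}
\beta\le(1+k_0p)\,q^{k_0-1}\le 4L\,(L^3/d^2)^{2/3}=o(1/d).
\end{equation}

The only outside result in the proof of Theorem~\ref{thm:main} is \emph{Harris's inequality} \cite{harris}: for finitely many independent $\{0,1\}$-valued variables, an increasing event $\mathcal A$ and a decreasing event $\mathcal B$ satisfy $\PP(\mathcal A\cap\mathcal B)\le\PP(\mathcal A)\PP(\mathcal B)$. Let $\cI_S$ be the event that $S$ is an independent set in $G$. Given $\cI_S$, the pairs not contained in $S$ remain independent, so the inequality also holds for $\PP(\,\cdot\mid\cI_S)$.

\section{Two-point concentration}\label{sec:proof}

Together with the first observation of Section~\ref{sec:prelim}, the following statement implies Theorem~\ref{thm:main}.

\begin{thm}\label{thm:tech}
If $p$ satisfies \eqref{eq:range}, then there is an integer $k=k(n)$ such that $\alpha\in\{k,k+1\}$ whp.
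\end{thm}

Give the vertex $v\in[n]$ the weight $w(v)=1+2^{-v}$, and let $w(S)=\sum_{v\in S}w(v)$. Distinct sets have distinct weights, and a larger set is always heavier. Hence there is a unique heaviest independent set $S^*$, and $|S^*|=\alpha$.

Let $N(v)$ be the neighborhood of $v$ in $G$. We say that $v\notin S$ \emph{improves} $S$ if $w(N(v)\cap S)<w(v)$. Equivalently, either $v$ has no neighbor in $S$, or it has exactly one neighbor $u\in S$ and $u>v$. The set $S$ is \emph{locally optimal} if it is independent and no vertex improves it. Denote this event by $\cO_S$, and let
\[ \lambda_j=\sum_{|S|=j}\PP(\cO_S). \]
If $|S|=j\ge k_0$, then the probability that $v\notin S$ improves $S$ is
\begin{equation}\label{eq:betav}
\beta_v(S)=q^j+pq^{j-1}\,|\{u\in S:u>v\}|\le\PP(\mathrm{Bin}(j,p)\le1)\le\beta .
\end{equation}
Different vertices $v$ involve disjoint sets of pairs, so
\begin{equation}\label{eq:product}
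\PP(\cO_S)=q^{\binom j2}\prod_{v\notin S}\bigl(1-\beta_v(S)\bigr).
\end{equation}

\subsection{Defining and estimating $k$}

\begin{lem}\label{lem:lambda}
We have $\lambda_{k_0}\ge L$, and $\lambda_{j+1}\le(4L^3/d)\,\lambda_j$ for all $j\ge k_0$.
\end{lem}

\begin{proof}
By \eqref{eq:k0}--\eqref{eq:product},
\[
\lambda_{k_0}\ge\left[\frac n{k_0}\,q^{(k_0-1)/2}(1-\beta)^{n/k_0}\right]^{k_0}
\ge\left[\frac d{3L}\cdot\frac{L^{3/2}}{d}\,(1-\beta)^{2d}\right]^{k_0}
\ge\left[\frac{\sqrt L}{4}\right]^{3}\ge L.
\]
Now let $|S|=j\ge k_0$ and $S'=S\cup\{u\}$, where $u\notin S$. For $v\notin S'$, \eqref{eq:betav} gives $\beta_v(S')\ge q\beta_v(S)$, and so
\[ 1-\beta_v(S')\le 1-\beta_v(S)+p\beta\le(1+2p\beta)\bigl(1-\beta_v(S)\bigr). \]
Therefore, by \eqref{eq:product} and \eqref{eq:beta},
\[ \PP(\cO_{S'})\le q^j\,\frac{(1+2p\beta)^n}{1-\beta}\,\PP(\cO_S)\le 2q^j\,\PP(\cO_S). \]
Summing over $S$ and $u$ gives $(j+1)\lambda_{j+1}\le 2nq^j\lambda_j$. Finally, $2nq^j/(j+1)\le 2nq^{k_0}/k_0\le 4L^3/d$.
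\end{proof}

Let $k$ be the largest integer with $\lambda_k\ge L$. Then $k\ge k_0\ge3$. From $1\le\lambda_k\le(en/k)^kq^{\binom k2}$ we obtain
\begin{equation}\label{eq:k}
q^{-(k-1)/2}\le en/k\le n,\qquad\text{and hence}\qquad k\le 3L/p\le 3n^{2/3}L^{-4}.
\end{equation}

\subsection{First moment}

The set $S^*$ is locally optimal, since an improving vertex could be inserted in place of its neighbors. As $\lambda_{k+1}<L$, Lemma~\ref{lem:lambda} gives
\[ \PP(\alpha\ge k+2)\le\sum_{j\ge k+2}\lambda_j\le L\sum_{i\ge1}(4L^3/d)^i=o(1). \]

\subsection{The lower bound}

Put $\eta=(\log L)/L$, so that $\eta=o(1)$ and $n^\eta=L$, and let $t=\lfloor(1-\eta)k\rfloor$. A set $T$ is \emph{far} from a $k$-set $S$ if $|S\cap T|\le t$, and \emph{near} $S$ otherwise. Define the events
\begin{align*}
\cF_S&=\{\text{some independent $k$-set is far from $S$}\},\\
\cN_S&=\{\text{some independent set heavier than $S$ is near $S$}\}.
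\end{align*}
The next two lemmas hold uniformly over all $k$-sets $S$.

\begin{lem}\label{lem:far}
$\PP(\cF_S\mid\cO_S)\le\PP(\alpha\ge k)+o(1)$.
\end{lem}

\begin{lem}\label{lem:near}
$\PP(\cN_S\mid\cO_S)=o(1)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Suppose that $\cO_S$ holds and $S^*\ne S$. Then $S^*$ is heavier than $S$, and so has at least $k$ vertices. If $S^*$ is near $S$, then $\cN_S$ holds. Otherwise any $k$-subset of $S^*$ shows that $\cF_S$ holds. By the two lemmas,
\[ \PP(S^*=S\mid\cO_S)\ge\PP(\alpha<k)-o(1). \]
Multiplying by $\PP(\cO_S)$ and summing over all $k$-sets $S$, we get
\[ 1\ge\sum_{|S|=k}\PP(S^*=S)\ge\lambda_k\bigl(\PP(\alpha<k)-o(1)\bigr). \]
This is \eqref{eq:goal}. Since $\lambda_k\ge L$, we have $\alpha\ge k$ whp, and we have already seen that $\alpha\le k+1$ whp.
\end{proof}

\subsubsection{Case 1: far sets}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
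Given $\cI_S$, the event $\cO_S$ is increasing and $\cF_S$ is decreasing. By Harris's inequality,
\[ \PP(\cF_S\mid\cO_S)\le\PP(\cF_S\mid\cI_S). \]
The right side does not involve the weights, so by symmetry it has the same value $\phi$ for every $k$-set $S$.

Fix $S$. For a $k$-set $T$ far from $S$, let $\cE_T$ be the event that no $k$-set that is far from $S$ and heavier than $T$ is independent. The events $\cI_T\cap\cE_T$ partition $\cF_S$. Each $\cE_T$ is increasing, so Harris's inequality gives $\PP(\cE_T\mid\cI_T\cap\cI_S)\le\PP(\cE_T\mid\cI_T)$. Also $\PP(\cI_T\mid\cI_S)=q^{-\binom{|S\cap T|}2}\PP(\cI_T)$. Thus, summing over the $k$-sets $T$ far from $S$,
\[
\phi=\sum_T\PP(\cI_T\cap\cE_T\mid\cI_S)\le\sum_Tq^{-\binom{|S\cap T|}2}\PP(\cI_T\cap\cE_T)
=\EE\Bigl[\mathbf 1_{\cF_S}\,q^{-\binom{|S\cap T_S|}2}\Bigr],
\]
where $T_S$ is the heaviest independent $k$-set far from $S$. Note that the last expectation is over the unconditioned random graph.

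When $\alpha\ge k$, let $T^*$ be the heaviest of all independent $k$-sets. It does not depend on $S$. On $\cF_S$, either $T^*$ is far from $S$, in which case $T_S=T^*$, or $|S\cap T^*|>t$. In both cases
\[ |S\cap T_S|\le\min\{|S\cap T^*|,\,t\}. \]
Substitute this bound, replace $\cF_S$ by the larger event $\{\alpha\ge k\}$, and average over $S$ with $G$ held fixed. The result is
\begin{equation}\label{eq:key}
\phi\le\PP(\alpha\ge k)\cdot\EE\Bigl[q^{-\binom{\min\{J,t\}}2}\Bigr],
\end{equation}
where $J$ is the size of the intersection of a uniformly random $k$-set with a fixed $k$-set.

It remains to show that the expectation in \eqref{eq:key} is $1+o(1)$. For $1\le i\le k$, a union bound and \eqref{eq:k} give, respectively,
\[
\PP(J\ge i)\le\binom ki\left(\frac kn\right)^i\le\left(\frac{ek^2}{in}\right)^i
\qquad\text{and}\qquad
q^{-\binom i2}\le\left(\frac{en}k\right)^{i^2/k}.
\]
Let $h=\sqrt k/L$. The values $\min\{J,t\}\le h$ contribute at most $n^{h^2/k}=e^{1/L}$, so the expectation is at most
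\[
e^{1/L}+\sum_{h<i\le t}f(i)^i,\qquad\text{where}\quad f(x)=\frac{ek^2}{xn}\left(\frac{en}k\right)^{x/k}.
\]
The function $\log f$ is convex, so the maximum of $f$ on $[h,(1-\eta)k]$ is attained at an endpoint. By \eqref{eq:k},
\[
f(h)\le\frac{e^2k^{3/2}L}{n}=O(L^{-5})
\qquad\text{and}\qquad
f\bigl((1-\eta)k\bigr)\le\frac{e^2}{1-\eta}\left(\frac kn\right)^{\eta}=O(L^{-1/3}).
\]
The sum is therefore bounded by a geometric series whose first term and ratio are $o(1)$.
\end{proof}

\subsubsection{Case 2: near sets}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Suppose that $\cO_S$ holds and that $T$ is a heavier independent set near $S$. Some component $C$ of the bipartite graph $G[S\triangle T]$ has $w(C\cap T)>w(C\cap S)$. Put $A=C\cap S$ and $B=C\cap T$, with sizes $a$ and $b$. Then $a\le b$. Since $T$ is independent and $C$ is a component, there is no edge between $B$ and $S\setminus A$. If $b=1$, the vertex of $B$ would improve $S$. So $b\ge2$, and $a\ge1$ because $C$ is connected. Thus there are sets $A\subseteq S$ and $B\subseteq[n]\setminus S$ with $1\le a\le b$ and $b\ge 2$ such that
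\begin{itemize}
\item[(i)] $G$ contains a spanning tree of the complete bipartite graph on $(A,B)$;
\item[(ii)] $|S\setminus A|\ge(1-\eta)k$, and no edge of $G$ joins $B$ to $S\setminus A$.
\end{itemize}

Given $a$ and $b$, there are at most $a^bb^a$ trees for each pair $(A,B)$, as a rooted tree is determined by the parents of its vertices. The number of choices for $A$, $B$ and the tree is therefore at most
\[ \binom ka\binom nb a^bb^a\le(ek)^a(en)^b(a/b)^{b-a}\le(ek)^a(en)^b. \]
For one such choice, the required edges and non-edges occur with probability at most $p^{a+b-1}q^{(1-\eta)kb}$. They depend only on the sets $N(v)\cap S$ with $v\in B$. Given $\cO_S$ these sets are still independent, and each is conditioned on an event of probability at least $1-\beta\ge1/2$. So the conditioning costs a factor of at most $2^b$, and
\[
\PP(\cN_S\mid\cO_S)\le\frac1p\sum_{b\ge2}\sum_{a=1}^b(ekp)^a\bigl(2ed\,q^{(1-\eta)k}\bigr)^b.
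\]
We have $kp\le3L$ by \eqref{eq:k}. Since $k\ge k_0$ and $d^\eta\le L$, we also have $q^{(1-\eta)k}\le(L^3/d^2)^{1-\eta}\le L^5/d^2$. Hence
\[
\PP(\cN_S\mid\cO_S)\le\frac2p\sum_{b\ge2}\left(\frac{6e^2L^6}{d}\right)^b=O\left(\frac{L^{12}}{n^2p^3}\right)=O(L^{-3}).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The location of the two values}\label{sec:location}

Let $\mu_j=\binom njq^{\binom j2}$, and let $k_1$ be the largest $j$ with $\mu_j\ge1$. Theorem~3 of \cite{bh} also says how far the two values lie below the first moment threshold. Up to an additive constant, this can be read off from \eqref{eq:product}.

\begin{prop}\label{prop:location}
If $n^{-2/3}L^5\le p\le L^{-2}$, then
\[ k_1-k=(1+o(1))\,\frac{4\log^2(np)}{e^2np^2}+O(1). \]
\end{prop}

\begin{proof}
We have $L^2/2\le 1/(2p)\le k\le k_1\le 3L/p$, where the last bound follows as in \eqref{eq:k}. By \eqref{eq:beta}, $n\beta=o(k)$. So for $j\in\{k,k+1\}$ the product in \eqref{eq:product} always lies between $e^{-o(k)}$ and $1$. In particular, $\mu_{k+1}\le Le^{o(k)}=e^{o(k)}$.

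For $k\le j\le k_1+1$, Stirling's formula gives $\mu_j^{1/j}\sim(en/j)q^{j/2}$. The right side decreases with $j$ and changes by a factor $1+o(1)$ at each step. It is at most $1+o(1)$ at $j=k+1$ and at least $1-o(1)$ at $j=k_1$. Hence, uniformly in this range,
\[ q^{j/2}\sim j/(en),\qquad jp\sim2\log d,\qquad\log(\mu_j/\mu_{j+1})\sim\log d. \]
As $\mu_{k_1}\ge1>\mu_{k_1+1}$, it follows that for $j\in\{k,k+1\}$,
\begin{equation}\label{eq:mu}
\log\mu_j=(1+o(1))(k_1-j)\log d+O(\log d).
\end{equation}

For these two values of $j$ and any $j$-set $S$, \eqref{eq:betav} gives
\[ \sum_{v\notin S}\beta_v(S)=(n-j)q^j+pq^{j-1}\left[\sum_{u\in S}u-\binom{j+1}2\right]. \]
Fix $\delta>0$. By Hoeffding's inequality for sampling without replacement \cite{hoeffding}, all but a fraction $2e^{-2\delta^2j}$ of the $j$-sets have $|\sum_{u\in S}u-j(n+1)/2|\le\delta jn$. For these sets the displayed sum is $(1/2+O(\delta)+o(1))\,npjq^j$. The remaining sets contribute $o(\lambda_j)$ to $\lambda_j$, by the bounds on the product above. Since $\beta=o(1)$ and $\delta$ is arbitrary,
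\begin{equation}\label{eq:loss}
\log\frac{\mu_j}{\lambda_j}=(1+o(1))\frac{npjq^j}{2}+o(1)=(1+o(1))\frac{k^2\log d}{e^2n}+o(1).
\end{equation}
Combining \eqref{eq:mu} and \eqref{eq:loss} with $\lambda_k\ge L>\lambda_{k+1}$ gives $k_1-k=(1+o(1))k^2/(e^2n)+O(1)$. Finally, $k\sim 2(\log d)/p$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We close with three remarks.

\begin{itemize}
\item With $t=k$, the left side of \eqref{eq:key} would be $1$, and \eqref{eq:key} would be the usual second moment bound for the number of independent $k$-sets. Taking $t<k$ removes the large overlaps that make that bound fail. They are handled instead by Lemma~\ref{lem:near}, which is a first moment estimate.

\item The exponent $2/3$ is needed at two points. In Case~1 it makes the typical overlap $k^2/n$ smaller than $h$, so that the common part of two typical $k$-sets is unlikely to span an edge. In Case~2 it makes exchanges that bring in two vertices rare. We have not optimized the factor $L^5$, and the argument as written does not reach the exact range of \cite{bh2}.

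\item Our proof relies on the independence of the edges, both in \eqref{eq:product} and in Harris's inequality. This suggests the following problem.
\begin{quest}
Is there an analogue of \eqref{eq:key} for $G_{n,m}$ that gives a short proof of two-point concentration in the range $m>n^{5/4+\epsilon}$ of \cite{bh2}?
\end{quest}
\end{itemize}

\begin{thebibliography}{99}

\bibitem{bh} T.~Bohman and J.~Hofstad, Two-point concentration of the independence number of the random graph, \emph{Forum Math. Sigma} 12 (2024).

\bibitem{bh2} T.~Bohman and J.~Hofstad, A note on two-point concentration of the independence number of $G_{n,m}$, arXiv:2410.05420.

\bibitem{be} B.~Bollob\'as and P.~Erd\H{o}s, Cliques in random graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 80 (1976), 419--427.

\bibitem{bs} R.~Boppana and J.~Spencer, A useful elementary correlation inequality, \emph{J. Combin. Theory Ser. A} 50 (1989), 305--307.

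\bibitem{cg} Y.~Chen and X.~Guo, Recovery of planted independent sets and pointwise anti-concentration of the independence number, arXiv:2612.44343.

\bibitem{dss} J.~Ding, A.~Sly and N.~Sun, Maximum independent sets on random regular graphs, \emph{Acta Math.} 217 (2016), 263--340.

\bibitem{db} O.~Dubois and Y.~Boufkhad, A general upper bound for the satisfiability threshold of random $r$-SAT formulae, \emph{J. Algorithms} 24 (1997), 395--420.

\bibitem{frieze} A.~Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990), 171--175.

\bibitem{harris} T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{kkks} L.~Kirousis, E.~Kranakis, D.~Krizanc and Y.~Stamatiou, Approximating the unsatisfiability threshold of random formulas, \emph{Random Structures Algorithms} 12 (1998), 253--269.

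\bibitem{matula} D.~Matula, The largest clique size in a random graph, Technical report, Southern Methodist University, 1976.

\bibitem{v} S.~Vakhrushev, Concentration of the hypergraph's weak independence number, arXiv:2510.15117.

\end{thebibliography}

\end{document}
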